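\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Cp}{C^\infty_{\mathrm{pol}}}

\title[Milstein-type schemes without monotonicity]{On Explicit Milstein-type Schemes for McKean--Vlasov Stochastic Differential Equations without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convergence theory for McKean--Vlasov stochastic differential equations with super-linear coefficients rests on a one-sided Lipschitz condition, or on exponential moments matched to the local Lipschitz constants. We show that H\"ormander's condition can replace both. Drift and diffusion are smooth, may grow polynomially of any degree in space and in measure, and satisfy a Lyapunov condition. We prove that the equation is well posed and that an explicit Milstein-type scheme with $N$ particles and $n$ steps has weak error of order $N^{-1}+n^{-1}$. Its paths can be coupled with independent exact solutions at mean uniform distance of order $N^{-1/2}+n^{-1}$. These rates are sharp and hold in every dimension. The coupling cannot in general keep the Brownian motions: for a uniformly elliptic example, the usual strong error has no polynomial rate in $N$ or in $n$. Without H\"ormander's condition, even uniqueness can fail.
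\end{abstract}
\maketitle

\section{Introduction}

Fix $T>0$ and an $m$-dimensional Brownian motion $W$. This article concerns the simulation of the $d$-dimensional McKean--Vlasov stochastic differential equation (MV-SDE)
\begin{equation}\label{eq:MV}
X_t=X_0+\int_0^t b(X_s,\mu_s)\,ds+\int_0^t\sigma(X_s,\mu_s)\,dW_s,\qquad \mu_s=\mathrm{Law}(X_s),
\end{equation}
when the coefficients grow super-linearly. One replaces $\mu_s$ by the empirical measure of $N$ particles and discretises time with $n$ steps. A tamed Euler scheme was analysed in \cite{DES}. Kumar and Neelima \cite{KN} constructed an explicit Milstein-type scheme of strong order one in $n$, see also \cite{BRRS}. Later works allow super-linear diffusion coefficients \cite{KNRS} and super-linear dependence on the measure \cite{SNKD}. All of them assume a monotonicity condition of the type
\begin{equation}\label{eq:mono}
2(x-y)\cdot\big(b(x,\mu)-b(y,\mu)\big)+|\sigma(x,\mu)-\sigma(y,\mu)|^2\le L|x-y|^2 .
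\end{equation}

Condition \eqref{eq:mono} fails for Langevin dynamics in a super-quadratic potential, for the Lorenz system and for standard swarming models. The known substitutes ask for exponential integrability of the local monotonicity constants, see \cite{HJ} for SDEs and \cite{BCC,HHL} for MV-SDEs. This ties the degree of the nonlinearity to the tails of the solution. For recent results on well-posedness and propagation of chaos, see also \cite{HLY,LGGY}. Some hypothesis beyond smoothness is needed. Locally Lipschitz MV-SDEs can have several solutions \cite{Sch}, and smooth SDEs with degenerate noise may admit no polynomial rate \cite{HHJ,JMY,MY}. Sharp weak rates are known when the derivatives of the coefficients are bounded \cite{TT,BT,BJ,CST}.

We prove that hypoellipticity of the noise is such a hypothesis. We assume moment bounds and H\"ormander's condition outside a ball, with no monotonicity and no exponential moments. We then obtain well-posedness, the weak rate $N^{-1}+n^{-1}$ and the pathwise rate $N^{-1/2}+n^{-1}$. An example is the swarming model
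\begin{align}\label{eq:swarm}
dQ_t&=V_t\,dt,\notag\\
dV_t&=\Big(-\nabla U(Q_t)+(1-|V_t|^2)V_t+\int\psi(Q_t-q)(v-V_t)\,\mu_t(dq,dv)\Big)dt+dW_t,
\end{align}
where $U(q)\ge|q|^2$ is a polynomial of any degree and $\psi\in C_b^\infty$. To our knowledge the rates are new in this generality even for ordinary SDEs.

In the pathwise estimate, the exact solutions are not driven by the Brownian motions that drive the scheme. This makes no difference when one samples paths or computes expectations of Lipschitz path functionals, and Theorem~\ref{thm:neg} shows that it cannot be avoided. Our results do not contain those of \cite{KN}, where the noise may be degenerate and the coefficients are only once differentiable.

The proof has three steps. First, the \emph{law} of the path depends on the starting point in a Lipschitz way, with a polynomial constant (Lemma~\ref{lem:path}), although the path itself need not. Second, a similar estimate for the Kolmogorov equation controls the interaction by a linear Gronwall inequality. Third, we add to the exact equation a drift that pulls it towards the scheme and restores \eqref{eq:mono}, and then remove this drift in law by the first step. Such drifts appear in \cite{FG,KS}, where they are removed by Girsanov's theorem. That is not available here, since the drift need not lie in the range of $\sigma$. We also use the Malliavin estimates of \cite{KuS}, the compensation of a change of initial point by a shift of the noise as in \cite{HM}, and negative Sobolev norms as in \cite{FM}.

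\subsection{Notations}
We put $\jp{x}=(1+|x|^2)^{1/2}$ and write $B_r(x)$ for a closed ball. The set $\mathcal P$ consists of the probability measures on $\R^d$ with all moments finite. We write $\mu(g)=\int g\,d\mu$ and $M_k(\mu)=\mu(\jp{\cdot}^k)$. The class $\Cp$ consists of the smooth functions whose derivatives of every order grow at most polynomially, and
\[
|g|_{r,k}=\max_{|\alpha|\le r}\sup_x\jp{x}^{-k}|\partial^\alpha g(x)| .
\]
The supremum norm of a path is $\|\omega\|$, the norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $\sigma^{(l)}$ is the $l$-th column of $\sigma$. Constants $K$ may change between occurrences and never depend on $N$ or $n$. A random variable is $O(a)$ if its $L^q$ norm is at most $K_qa$ for every $q<\infty$, uniformly in $N$, $n$, time and the particle index.

\subsection{Differentiability of functions of measures}
A function $f:\R^e\times\mathcal P\to\R$ belongs to the class $\mathscr S$ if there are measurable functions $\cD^jf(z,\mu,y)$, where $y\in(\R^d)^j$ and $\cD^0f=f$, with two properties. First, each $\cD^jf$ is smooth in $(z,y)$, and each of its derivatives of order $\ge0$ is bounded by $K(\jp z^k+\jp y^k+M_k(\mu))$ for some $K$ and $k$. Second,
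\begin{equation}\label{eq:lin}
\cD^jf(z,\nu,y)-\cD^jf(z,\mu,y)=\int_0^1\!\!\int\cD^{j+1}f\big(z,\mu+\theta(\nu-\mu),y,y'\big)(\nu-\mu)(dy')\,d\theta .
\end{equation}
Thus $\cD f$ is a linear functional derivative, and $\partial_y\cD f$ is Lions' derivative. The class $\mathscr S$ is stable under products, differentiation, composition with functions in $\Cp$, and integration of a variable against $\mu$. It contains $F(x,\int\varphi(x,y)\mu(dy))$ for all $F,\varphi\in\Cp$.

\section{Assumptions and Main Results}

The initial value $X_0$ is independent of $W$. A solution of \eqref{eq:MV} is required to satisfy $\sup_tE|X_t|^p<\infty$ for every $p$. Put
\[
\cL_\mu g(x)=b(x,\mu)\cdot\nabla g(x)+\tfrac12\,\sigma\sigma^*(x,\mu):\nabla^2g(x).
\]

\begin{assumption}\label{as:init}
$E|X_0|^p<\infty$ for every $p$.
\end{assumption}

\begin{assumption}\label{as:smooth}
The components of $b$ and $\sigma$ belong to $\mathscr S$.
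\end{assumption}

\begin{assumption}\label{as:lyap}
There is $H\in\Cp$ with $H(x)\ge\jp x$ such that, for every $p\in\mathbb N$ and some $K_p$ and $k_p$,
\[
\mu(\cL_\mu H^p)\le K_p\,\mu(H^p),\qquad \cL_\mu H^p(x)\le K_pM_{k_p}(\mu)H^p(x)
\]
for all $x\in\R^d$ and $\mu\in\mathcal P$.
\end{assumption}

For $f\in\mathscr S$ define $\dot f(z,\mu)=\mu\big(\cL_\mu\cD f(z,\mu,\cdot)\big)$, which again belongs to $\mathscr S$. Let $[A,U]=(\partial_xU)A-(\partial_xA)U$ and $\sigma^{(0)}=b-\frac12\sum_l(\partial_x\sigma^{(l)})\sigma^{(l)}$. Put $\mathcal V_0=\{\sigma^{(1)},\dots,\sigma^{(m)}\}$ and
\[
\mathcal V_{j+1}=\mathcal V_j\cup\big\{[\sigma^{(l)},U],\ \dot U+[\sigma^{(0)},U]\ :\ U\in\mathcal V_j,\ 1\le l\le m\big\}.
\]

\begin{assumption}\label{as:hor}
There are $j_0$, $k$ and $L\ge1$ such that
\[
\sum_{U\in\mathcal V_{j_0}}\big(U(x,\mu)\cdot v\big)^2\ge\frac{|v|^2}{L(\jp x^k+M_k(\mu))}
\]
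for all $v\in\R^d$, $\mu\in\mathcal P$ and $|x|\ge L$.
\end{assumption}

\subsection{Well-posedness and Interacting Particle System}

\begin{prop}\label{prop:wp}
Under Assumptions \ref{as:init} to \ref{as:hor}, equation \eqref{eq:MV} has a strong solution, which is unique pathwise and in law.
\end{prop}

Let $(X_0^i,W^i)$, $1\le i\le N$, be independent copies of $(X_0,W)$, and let $X^i$ be the corresponding solutions of \eqref{eq:MV}. The interacting particle system starts from the $X_0^i$ and solves
\begin{equation}\label{eq:part}
dX_t^{i,N}=b(X^{i,N}_t,\mu_t^N)\,dt+\sigma(X^{i,N}_t,\mu_t^N)\,dW_t^i,\qquad\mu_t^N=\frac1N\sum_{j=1}^N\delta_{X_t^{j,N}} .
\end{equation}
Its coefficients are locally Lipschitz by \eqref{eq:lin}. It does not explode, since $\sum_iH(x^i)$ is a Lyapunov function.

\subsection{Explicit Milstein-type Scheme}
Let $h=T/n$ and $t_j=jh$, and put $\kappa(t)=t_j$ on $[t_j,t_{j+1})$. Let $x_*$ minimise $H$, fix $\gamma\in(0,\gamma_0]$ with $\gamma_0$ from Lemma~\ref{lem:mom}, and set $R_n=|x_*|+n^\gamma$. Let $\Pi_n:\R^d\to B_{R_n}(0)$ be a measurable map that fixes the points of this ball and does not increase $H$. One may send all other points to $x_*$. If $H=\jp\cdot^2$, one may use the radial projection, as in \cite{BIK}.

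The scheme starts from $X_0^{i,N,n}=\Pi_n(X_0^i)$, and its empirical measure is $\mu^{N,n}_t$. For $t\in[t_j,t_{j+1})$,
\begin{align}\label{eq:scheme}
X_t^{i,N,n}&=X^{i,N,n}_{t_j}+(t-t_j)\,b+\sum_{l=1}^m\int_{t_j}^t\Big(\sigma^{(l)}+\vartheta\,(\partial_x\sigma^{(l)})\,\sigma\,(W^i_s-W^i_{t_j})\Big)dW_s^{(l),i},\notag\\
X_{t_{j+1}}^{i,N,n}&=\Pi_n\big(X^{i,N,n}_{t_{j+1}-}\big),
\end{align}
where all coefficients are evaluated at $(X^{i,N,n}_{t_j},\mu^{N,n}_{t_j})$. The choice $\vartheta=1$ gives the Milstein-type scheme and $\vartheta=0$ the Euler scheme. We omit the term of \cite{KN} that contains Lions' derivative. It is small for large $N$, as observed in \cite{BRRS}.

The next two theorems are our main results.

\begin{thm}\label{thm:path}
Let Assumptions \ref{as:init} to \ref{as:hor} hold and let $\vartheta=1$. For all $N$ and $n$ there are, on an extension of the probability space, independent processes $\bar X^1,\dots,\bar X^N$, each with the law of the solution of \eqref{eq:MV}, such that
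\[
\max_{1\le i\le N}E\sup_{t\in[0,T]}\big|\bar X^i_t-X_t^{i,N,n}\big|\le K\big(N^{-1/2}+n^{-1}\big).
\]
For $\vartheta=0$ the same holds with $n^{-1/2}$ in place of $n^{-1}$.
\end{thm}

\begin{thm}\label{thm:weak}
Let Assumptions \ref{as:init} to \ref{as:hor} hold, let $\vartheta\in\{0,1\}$, and let $\Phi:\mathcal P\to\R$ belong to $\mathscr S$. Then, for every $q<\infty$,
\begin{align*}
\big|E\Phi(\mu_T^{N,n})-\Phi(\mu_T)\big|&\le K\big(N^{-1}+n^{-1}\big),\\
\big\|\Phi(\mu_T^{N,n})-\Phi(\mu_T)\big\|_q&\le K_q\big(N^{-1/2}+n^{-1}\big).
\end{align*}
\end{thm}

\begin{cor}\label{cor:chaos}
Both theorems hold for the particle system \eqref{eq:part}, with the terms in $n$ deleted.
\end{cor}

Neither the change of coupling nor Assumption~\ref{as:hor} can be dispensed with.

\begin{thm}\label{thm:neg}
Let $T=1$.
\begin{enumerate}
\item[(a)] There is an equation satisfying Assumptions \ref{as:init} to \ref{as:hor}, with $b=0$ and $\sigma\sigma^*\ge I$, such that for all large $N$ and $n$
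\[
E|X^1_1-X_1^{1,N}|\ge e^{-K\sqrt{\ln N}},\qquad E|X_1-\hat X|\ge e^{-K\sqrt{\ln n}} .
\]
Here $\hat X$ is any measurable function of the increments and double It\^o integrals of $W$ over the intervals $[t_j,t_{j+1}]$, and of random variables independent of $W$.
\item[(b)] There is an equation satisfying Assumptions \ref{as:init} to \ref{as:lyap} that has two solutions with different laws.
\end{enumerate}
\end{thm}

\begin{rem}
Assumption~\ref{as:lyap} holds whenever $\cL_\mu H\le K(H+\mu(H))$ and $|\sigma^*\nabla H|^2\le KH(H+\mu(H))$. For \eqref{eq:swarm}, take a multiple of $1+U(q)+|v|^2/2$; Assumption~\ref{as:hor} holds with $j_0=1$. Assumption~\ref{as:lyap} also holds, with $H=\jp\cdot^2$, if $x\cdot b+p|\sigma|^2\le K_p(\jp x^2+M_2(\mu))$ for every $p$. To such a drift one may add $-\int|x-y|^2(x-y)\mu(dy)$, whose contribution to $\mu(\cL_\mu H^p)$ is non-positive by symmetrisation. Integrated Lyapunov conditions were studied in \cite{HSS}.
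\end{rem}

\begin{rem}
The exponents cannot be improved. Take $d=1$, $b=\int y\,\mu(dy)$, $\sigma=1$ and $X_0=1$. Apart from the negligible effect of $\Pi_n$, the mean of $\mu^{N,n}_T$ is Gaussian with expectation $(1+h)^n$ and variance $N^{-1}h\sum_{j<n}(1+h)^{2j}$. For independent solutions these are $e^T$ and $T/N$. For Theorem~\ref{thm:weak}, let $\Phi$ be the squared mean.
\end{rem}

\begin{rem}\label{rem:time}
If $\mu_t$ are the marginals of a solution, then \eqref{eq:lin} and It\^o's formula give $\frac{d}{dt}f(z,\mu_t)=\dot f(z,\mu_t)$ for $f\in\mathscr S$. By iteration, $(t,z)\mapsto f(z,\mu_t)$ belongs to $\Cp$.
\end{rem}

\section{Moment Bounds}

In the proofs we write $Y^i=X^{i,N,n}$, $\nu_t=\mu_t^{N,n}$ and $\varepsilon=N^{-1/2}+n^{-1}$. Conditional expectation given the past at time $t_j$ is $E_j$.

\begin{lem}\label{lem:mom}
Let Assumptions \ref{as:init} to \ref{as:lyap} hold. There is $\gamma_0>0$ such that, for $\gamma\le\gamma_0$:
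\begin{enumerate}
\item[(a)] $Y_t^i=O(1)$ and $Y^i_t-Y^i_{\kappa(t)}=O(h^{1/2})$;
\item[(b)] $\max_jM_k(\nu_{t_j})\le K+O(N^{-1/2})$ for every $k$;
\item[(c)] the total distance by which $\Pi_n$ moves a given particle is $O(h^q)$ for every $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y=Y^i_{t_j}$ and $\Delta=Y^i_{t_{j+1}-}-y$. In this proof $c$ denotes exponents that do not depend on $p$. All particles lie in $B_{R_n}(0)$ at time $t_j$, so the coefficients in \eqref{eq:scheme} are bounded by $KR_n^c$. Hence
\[
E_j\Delta=hb,\qquad|E_j\Delta^{\otimes2}-h\sigma\sigma^*|\le Kh^2R_n^c,\qquad(E_j|\Delta|^q)^{1/q}\le K_qh^{1/2}R_n^c .
\]
Since $H\ge1$, the derivatives of $H^p$ up to order three are bounded by $K_pH^p\jp\cdot^c$, and
\[
H(y+\theta\Delta)\le H(y)\big(1+K|\Delta|(R_n+|\Delta|)^c\big),\qquad\theta\in[0,1].
\]
Taylor's formula therefore gives an exponent $c_1$ such that, if $h^{1/2}R_n^{c_1}$ is bounded,
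\[
E_jH^p(y+\Delta)\le H^p(y)+h\cL_{\nu_{t_j}}H^p(y)+K_ph^{3/2}R_n^{c_1}H^p(y).
\]
Take $\gamma_0=1/(2c_1)$ and average over $i$. By Assumption~\ref{as:lyap} and $H\circ\Pi_n\le H$,
\begin{equation}\label{eq:rec}
\nu_{t_{j+1}}(H^p)\le(1+K_ph)\,\nu_{t_j}(H^p)+\frac1N\sum_i\zeta^i_j ,
\end{equation}
where $\zeta^i_j=H^p(y+\Delta)-E_jH^p(y+\Delta)$. Taking expectations and using exchangeability gives $y=O(1)$, and (a) follows.

In particular $\zeta^i_j=O(h^{1/2})$. In the lexicographic order of $(j,i)$ these variables are martingale differences. By Burkholder's inequality, the maximal partial sum of the $\zeta_j^i/N$ is $O(N^{-1/2})$. Also $\nu_0(H^p)\le EH^p(X_0)+O(N^{-1/2})$. Now (b) follows from \eqref{eq:rec} and Gronwall's inequality. Finally, $|\Pi_n(x)-x|\le2|x|^{1+k}n^{-\gamma k}$ for every $k$, which gives (c).
\end{proof}

\begin{lem}\label{lem:exist}
Under Assumptions \ref{as:init} to \ref{as:lyap}, equation \eqref{eq:MV} has a strong solution.
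\end{lem}

\begin{proof}
Run the Euler scheme with one particle, using its own law in place of the empirical measure. The proofs of Lemma~\ref{lem:mom}(a) and (c) are unchanged. After the displacements caused by $\Pi_n$ are subtracted, the processes are continuous with increments $O(|t-s|^{1/2})$, hence tight. By \eqref{eq:lin}, the coefficients converge locally uniformly in $x$ along weakly convergent sequences of measures with bounded moments. So every limit point solves the martingale problem for \eqref{eq:MV}. With its marginals frozen, the equation has locally Lipschitz coefficients, and the Yamada--Watanabe theorem gives a strong solution with the same marginals.
\end{proof}

\section{Dependence on the Initial Point}

In this section and the next, Assumptions \ref{as:init} to \ref{as:hor} are in force. We fix one solution, with marginals $\mu_t$, and put $b_t=b(\cdot,\mu_t)$ and $\sigma_t=\sigma(\cdot,\mu_t)$. Let $X^{s,x}$ solve the SDE with these coefficients from the point $x$ at time $s$. The second part of Assumption~\ref{as:lyap} and Burkholder's inequality show that for every $p$ there is $k$ with
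\begin{equation}\label{eq:mom}
E\|X^{s,x}\|^p\le K\jp x^{k}.
\end{equation}

Fix a smooth function $\phi$ equal to one on $B_2(0)$ and supported in $B_3(0)$. Given $(s,x)$, let $\xi^y$ start from $y$ at time $s$ and solve the SDE with coefficients $\phi(\cdot-x)b_t$ and $\phi(\cdot-x)\sigma_t$. It agrees with $X^{s,y}$ until it leaves $B_2(x)$. There is $c_0$ such that, for $|y-x|\le1/2$ and every $q\ge1$,
\begin{equation}\label{eq:exit}
P\Big(\sup_{s\le t\le s+\tau}|\xi^y_t-x|\ge1\Big)\le K_q\big(\tau\jp x^{c_0}\big)^q .
\end{equation}

We use Norris' lemma in the form given in \cite{Hai}. Let $Z_t=Z_0+\int_0^tA\,ds+\int_0^tB\cdot dW$ on $[0,1]$, where $A$ and $B$ are adapted and their $C^{1/3}$ norms have all moments finite. Then there is a universal $\theta>0$ such that
\[
P\big(\|Z\|<\epsilon,\ \|A\|+\|B\|>\epsilon^\theta\big)\le K_q\epsilon^q,\qquad\epsilon\in(0,1),\ q\ge1,
\]
where $K_q$ depends on $A$ and $B$ only through those moments.

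\begin{lem}\label{lem:mal}
For every $r\ge1$ there are $k_0$ and $k_1$ with the following property. Let $|x|\ge L+1$, $|y-x|\le1/2$ and $0<\tau\le\min(T-s,\jp x^{-k_0})$. Then, with constants independent of $s,x,y,\tau$:
\begin{enumerate}
\item[(a)] $\big\|\sup_{s\le t\le s+\tau}|\partial_y^\alpha\xi_t^y|\big\|_q\le K_q$ for $1\le|\alpha|\le r$;
\item[(b)] for $|\alpha|,|\beta|\le r$ and $\varphi\in C_c^\infty$,
\[
\big|\partial_y^\alpha E\,\partial^\beta\varphi(\xi^y_{s+\tau})\big|\le K(\jp x/\tau)^{k_1}\|\varphi(\xi^y_{s+\tau})\|_2 ;
\]
\item[(c)] if $\Psi(\omega,z)$ is measurable on $C([s,s+\tau];\R^d)\times\R^d$, bounded by one and $1$-Lipschitz in $\omega$, then
\[
\big|E\Psi(\xi^x,\xi^x_{s+\tau})-E\Psi(\xi^y,\xi^y_{s+\tau})\big|\le K(\jp x/\tau)^{k_1}|x-y| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Rescale $[s,s+\tau]$ to $[0,1]$, and keep the same letters for the rescaled objects. The drift is multiplied by $\tau$ and the diffusion coefficient by $\sqrt\tau$. By Remark~\ref{rem:time}, we can choose $k_0$ so that their space-time derivatives, up to any prescribed finite order, are bounded independently of $s$, $x$ and $\tau$. This gives (a). It also gives uniform moment bounds for the Jacobian $J_t=\partial_y\xi_t$, its inverse, and the finitely many Malliavin derivatives used below. Put
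\[
C_t=\int_0^tJ_{t'}^{-1}\sigma_{t'}\sigma_{t'}^*(\xi_{t'})(J_{t'}^{-1})^*\,dt' .
\]
We claim that, for some $k$,
\begin{equation}\label{eq:inv}
\big\||C_1^{-1}|\big\|_q\le K_q(\jp x/\tau)^k .
\end{equation}

For a unit vector $v$ and a time-dependent vector field $U$, let $Z_U(t)=v\cdot J_t^{-1}U(t,\xi_t)$. By It\^o's formula,
\[
dZ_U=\Big(Z_{\partial_tU+[\sigma^{(0)},U]}+\frac12\sum_lZ_{[\sigma^{(l)},[\sigma^{(l)},U]]}\Big)dt+\sum_lZ_{[\sigma^{(l)},U]}\,dW^{(l)} .
\]
Moreover $v\cdot C_1v=\sum_l\int_0^1Z_{\sigma^{(l)}}^2dt$. The $C^{1/3}$ norms of all the processes involved have uniformly bounded moments. Interpolate between the $L^2$ and $C^{1/3}$ norms of $Z_{\sigma^{(l)}}$, and then apply Norris' lemma twice for each generation of brackets. This gives $\theta'>0$ such that
\[
P\Big(v\cdot C_1v\le\epsilon,\ \max_U\|Z_U\|>\epsilon^{\theta'}\Big)\le K_q\epsilon^q,
\]
where $U$ runs through the rescaled brackets of generation at most $j_0$.

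By Remark~\ref{rem:time}, the values of these brackets at $(0,y)$ are the vectors $U(y,\mu_s)$, $U\in\mathcal V_{j_0}$, each multiplied by a power of $\tau$ with exponent at most $j_0+1$. So Assumption~\ref{as:hor} bounds $\max_U|Z_U(0)|$ from below by a constant times a power of $\tau/\jp x$. Hence $P(v\cdot C_1v\le\epsilon)\le K_q\epsilon^q$ for all $\epsilon\le\epsilon_0:=K^{-1}(\tau/\jp x)^k$. If $|C_1|\le1/\epsilon$ and the least eigenvalue of $C_1$ is at most $\epsilon$, then $v\cdot C_1v\le3\epsilon$ for some $v$ in a fixed $\epsilon^2$-net of the sphere. A union bound proves \eqref{eq:inv}.

The Malliavin matrix of $\xi_1$ is $J_1C_1J_1^*$. Thus (b) follows from the chain rule and the integration by parts formula \cite[Section 2.1]{Nua}, whose weights are bounded polynomially in terms of the moments of the inverse of this matrix.

For (c), let $e$ be a unit vector and $\upsilon_t=(J_t^{-1}\sigma_t(\xi_t))^*C_1^{-1}e$. The Malliavin derivative of $\xi_t$ in the direction $\upsilon$ is $J_tC_tC_1^{-1}e$. It differs from $J_te$ by $\rho_t=J_t(I-C_tC_1^{-1})e$, and $\rho_1=0$. If $\Psi$ is smooth and depends on finitely many values of $\omega$, integration by parts gives
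\[
e\cdot\nabla_yE\Psi(\xi,\xi_1)=E\big[\partial_\omega\Psi(\xi,\xi_1)\,\rho\big]+E\big[\Psi(\xi,\xi_1)\,I(\upsilon)\big],
\]
where $I(\upsilon)$ is the Skorokhod integral. No derivative in $z$ appears. The right side is at most $E\|\rho\|+E|I(\upsilon)|$ in modulus, and \eqref{eq:inv} bounds this by a constant times a power of $\jp x/\tau$. For general $\Psi$, replace $\omega$ by a polygonal interpolation and mollify in the nodes and in $z$. This preserves the hypotheses, and the expectations converge because $\xi_1$ has a density.
\end{proof}

\begin{lem}\label{lem:kol}
For $g\in\Cp$ and $t\le T$, the function $u(s,x)=Eg(X_t^{s,x})$ is smooth and solves $\partial_su+\cL_{\mu_s}u=0$. For all $r$ and $k$ there are $k'$ and $K$, independent of $g$, $s$ and $t$, such that
\[
|u(s,\cdot)|_{r,k'}\le K|g|_{r+1,k}.
\]
\end{lem}

\begin{proof}
First multiply the generator by the square of a cutoff that takes values in $[0,1]$ and equals one on a large ball. Then $u$ is a smooth solution of the backward equation. The Lyapunov bound is preserved, so $|u(s,x)|\le K|g|_{0,k}\jp x^{k'}$ uniformly in the cutoff. The estimates below are local and do not depend on the cutoff, which can therefore be removed by the Arzel\`a--Ascoli theorem.

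Let $|x|\ge L+1$ and $\tau=\min(t-s,\jp x^{-k_0})$. Let $\eta$ be a translate of a fixed smooth function, equal to one on $B_1(x)$ and supported in $B_2(x)$. Then
\[
(\partial_s+\cL_{\mu_s})(\eta u)=\psi_0u+\mathrm{div}(\psi_1u),\qquad\psi_1=\sigma_s\sigma_s^*\nabla\eta,\quad\psi_0=\cL_{\mu_s}\eta-\mathrm{div}\,\psi_1 .
\]
The functions $\psi_0$ and $\psi_1$ are supported in $\{1\le|\cdot-x|\le2\}$ and bounded by a polynomial in $|x|$. For $|y-x|\le1/2$, It\^o's formula gives
\begin{equation}\label{eq:rep}
u(s,y)=E(\eta u)(s+\tau,\xi^y_{s+\tau})-\int_0^\tau E\big(\psi_0u+\mathrm{div}(\psi_1u)\big)(s+\theta,\xi^y_{s+\theta})\,d\theta .
\end{equation}
Differentiate at most $r$ times in $y$. In the integral, apply Lemma~\ref{lem:mal}(b) with $\theta$ in place of $\tau$. The factor $\theta^{-k_1}$ is cancelled by \eqref{eq:exit} with $q=2k_1$. For the first term, use Lemma~\ref{lem:mal}(b) if $\tau=\jp x^{-k_0}$. Otherwise $s+\tau=t$, so $\eta u=\eta g$ at that time, and we use Lemma~\ref{lem:mal}(a). In both cases the derivatives of $u$ at $x$ are bounded by $|g|_{r,k}$ times a polynomial in $|x|$.

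For $|x|\le L+1$, use \eqref{eq:rep} with $\tau=t-s$. Now take $\eta$ equal to one on $B_{L+2}(0)$ and supported in $B_{L+3}(0)$, and cut the coefficients off outside the latter ball. The integrand is supported where the first case, applied with $r+1$, bounds the derivatives of $u$. Direct differentiation completes the proof.
\end{proof}

The next lemma takes the place of monotonicity.

\begin{lem}\label{lem:path}
There are $K$ and $k$ such that
\[
|EF(X^{s,x})-EF(X^{s,y})|\le K(\jp x+\jp y)^k|x-y|
\]
for all $s,x,y$ and every measurable functional $F$ of c\`adl\`ag paths on $[s,T]$ that is $1$-Lipschitz for the supremum norm.
\end{lem}

\begin{proof}
Put $V(\omega)=1+\|\omega\|$. Call a measurable $F$ admissible if
\[
|F(\omega)|\le V(\omega),\qquad|F(\omega)-F(\omega')|\le\big(V(\omega)+V(\omega')\big)\|\omega-\omega'\| .
\]
Subtracting $F(0)$ makes a $1$-Lipschitz functional admissible. Let $w(s,x,y)$ be the supremum of $|EF(X^{s,x})-EF(X^{s,y})|$ over admissible $F$. By \eqref{eq:mom}, $EV(X^{s,x})\le K\jp x^{k_2}$ for some $k_2\ge1$. Take $k_0,k_1$ from Lemma~\ref{lem:mal} with $r=1$, and put
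\[
k_3=\max(k_0,c_0+2),\qquad k=k_2+k_1(1+k_3).
\]
For $\epsilon>0$, the quantity
\[
S=\sup_{s,x,y}\frac{w(s,x,y)}{(\jp x+\jp y)^k(|x-y|+\epsilon)}
\]
is finite. It suffices to bound it independently of $\epsilon$. Let $S'$ be the same supremum over the triples with $|x|\ge L+1$, or $|x-y|\ge1/2$, or $s=T$. Triples of the last two kinds contribute at most $K$.

Write $X=X^{s,x}$ and $X'=X^{s,y}$, driven by the same noise. Suppose that both stay in $B_R(0)$, where $R\ge1$, up to a stopping time $\varsigma\le T$. Then, for admissible $F$,
\begin{equation}\label{eq:markov}
\big|E[F(X)-F(X')\,|\,\mathcal F_\varsigma]\big|\le KR^{k_2}\sup_{t\le\varsigma}|X_t-X'_t|+2R\,w(\varsigma,X_\varsigma,X'_\varsigma).
\end{equation}
Indeed, the first term is the cost of replacing $X'$ by $X$ before $\varsigma$. With this past frozen, $F/(2R)$ is an admissible functional of the future, and the strong Markov property gives the second term.

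\emph{Step 1.} Let $|x|<L+1$ and $|x-y|<1/2$. Stop when $|X|=L+2$, when $|X-X'|=1$, or at time $T$. The coefficients are Lipschitz on $B_{L+3}(0)$, so $E\sup_{t\le\varsigma}|X_t-X'_t|\le K|x-y|$. The triple $(\varsigma,X_\varsigma,X'_\varsigma)$ is among those defining $S'$. Hence \eqref{eq:markov} gives $S\le K(1+S')$.

\emph{Step 2.} Let $|x|\ge L+1$, $|x-y|<1/2$ and $s<T$. For $a\in(0,1)$ put $\tau=\min(T-s,a\jp x^{-k_3})$ and
\[
\chi(\omega)=\min\Big(1,\big(2-\sup_{s\le t\le s+\tau}|\omega_t-x|\big)^+\Big).
\]
We split $F=F\chi+F(1-\chi)$. The constants below do not depend on $a$.

If $s+\tau<T$, then $E(F\chi)(X^{s,y})=E\Psi(\xi^y,\xi^y_{s+\tau})$, where
\[
\Psi(\omega,z)=\chi(\omega)\mathbf 1_{\{|z-x|\le2\}}\,EF(\omega\oplus X^{s+\tau,z})
\]
and $\oplus$ is concatenation at time $s+\tau$. Both $|\Psi|$ and its Lipschitz constant in $\omega$ are at most $K\jp x^{k_2}$. By Lemma~\ref{lem:mal}(c),
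\[
|E(F\chi)(X)-E(F\chi)(X')|\le Ka^{-k_1}\jp x^k|x-y| .
\]
If $s+\tau=T$, the same bound follows from Lemma~\ref{lem:mal}(a), because $F\chi$ is then Lipschitz with constant $K\jp x$.

The functional $G=F(1-\chi)/2$ is admissible. Let $\varsigma$ be the first time at which $X$ or $X'$ is at distance one from $x$. Both $G(X)$ and $G(X')$ vanish unless $\varsigma\le s+\tau$. By \eqref{eq:exit}, this event has probability at most $Ka\jp x^{-2}$. On it we apply \eqref{eq:markov} with $R=|x|+1$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:mal}(a) give
\[
|EG(X)-EG(X')|\le K\jp x^{k_2}|x-y|+K\sqrt a\,S\,\jp x^k(|x-y|+\epsilon).
\]
Therefore $S'\le Ka^{-k_1}+K\sqrt a\,S$. Combine this with Step 1 and choose $a$ small.
\end{proof}

\section{Rate of Convergence}

Put $r=d+5$. For a signed measure $\lambda$, let $\|\lambda\|_{(k)}$ be the norm of $\jp\cdot^k\lambda$ in the Sobolev space $H^{-r}(\R^d)$. This is a Hilbert norm. It equals the supremum of $\lambda(g)$ over the $g\in C_c^\infty$ for which $\jp\cdot^{-k}g$ lies in the unit ball of $H^r$. By the Sobolev embedding, such $g$ satisfy $|g|_{5,k}\le K$. In the other direction,
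\begin{equation}\label{eq:dual}
|\lambda(g)|\le K|g|_{r,k-d}\|\lambda\|_{(k)} .
\end{equation}

\begin{lem}\label{lem:taylor}
For $f\in\mathscr S$ there is $k_f$ such that, for $k\ge k_f$ and $A=\jp z^{k}+M_{k}(\mu)+M_{k}(\nu)$,
\begin{align*}
|f(z,\nu)-f(z,\mu)|&\le KA\|\nu-\mu\|_{(k)},\\
\big|f(z,\nu)-f(z,\mu)-(\nu-\mu)\big(\cD f(z,\mu,\cdot)\big)\big|&\le KA\|\nu-\mu\|_{(k)}^2 .
\end{align*}
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:lin} and \eqref{eq:dual}. For the second, apply the first to $\partial_y^\alpha\cD f$ for $|\alpha|\le r$. Then use \eqref{eq:lin} and \eqref{eq:dual} again with a larger weight, noting that the norms increase with $k$ up to constants.
\end{proof}

\begin{lem}\label{lem:emp}
For $\vartheta\in\{0,1\}$ and every $k$, we have $\|\nu_{t_j}-\mu_{t_j}\|_{(k)}=O(\varepsilon)$.
\end{lem}

\begin{proof}
We may take $k$ so large that Lemma~\ref{lem:taylor} applies to $b$ and $\sigma\sigma^*$. Let $t=t_J$, and let $u$ correspond to $g$ as in Lemma~\ref{lem:kol}. Its derivatives $\partial_s^a\partial_x^\alpha u$ with $2a+|\alpha|\le4$ are bounded by $K|g|_{5,k}\jp x^{k'}$. The increment $\Delta=Y^i_{t_{j+1}-}-Y^i_{t_j}$ is $O(h^{1/2})$ and satisfies
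\[
E_j\Delta=hb,\qquad E_j\Delta^{\otimes2}=h\sigma\sigma^*+O(h^2),\qquad E_j\Delta^{\otimes3}=O(h^2).
\]
Expand $E_ju(t_{j+1},Y^i_{t_{j+1}})-u(t_j,Y^i_{t_j})$ by Taylor's formula, use the backward equation and Lemma~\ref{lem:mom}(c), and sum. Since $\mu_t(g)=Eu(0,X_0)$, we get
\begin{equation}\label{eq:exp}
(\nu_t-\mu_t)(g)=\frac1N\sum_{i=1}^N\sum_{j=-1}^{J-1}\zeta_j^i(g)+h\sum_{j=0}^{J-1}\nu_{t_j}\big((\cL_{\nu_{t_j}}-\cL_{\mu_{t_j}})u(t_j,\cdot)\big)+\varrho(g).
\end{equation}
Here $\zeta^i_{-1}(g)=u(0,X_0^i)-Eu(0,X_0)$, and $\zeta_j^i(g)=u(t_{j+1},Y^i_{t_{j+1}})-E_ju(t_{j+1},Y^i_{t_{j+1}})$ for $j\ge0$. Moreover
\[
|\zeta^i_{-1}(g)|\le|g|_{5,k}\,O(1),\qquad|\zeta_j^i(g)|\le|g|_{5,k}\,O(h^{1/2}),\qquad|\varrho(g)|\le|g|_{5,k}\,O(h),
\]
with random factors that do not depend on $g$.

The linear functionals $\zeta^i_j$ are therefore martingale differences in the Hilbert space with norm $\|\cdot\|_{(k)}$. By Burkholder's inequality, the first term of \eqref{eq:exp} has norm $O(N^{-1/2})$. Put $e_j=\|\nu_{t_j}-\mu_{t_j}\|_{(k)}$, which is $O(1)$. Lemma~\ref{lem:taylor} gives, for some $k''$,
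\[
e_J\le O(\varepsilon)+Kh\sum_{j<J}M_{k''}(\nu_{t_j})\,e_j\le O(\varepsilon)+Kh\sum_{j<J}e_j ,
\]
where the last step uses Lemma~\ref{lem:mom}(b). Take $L^q$ norms and apply Gronwall's inequality.
\end{proof}

The last lemma is a perturbation estimate for arbitrary It\^o processes.

\begin{lem}\label{lem:shadow}
Let $\alpha^i$ and $\beta^i$ be progressively measurable for the filtration of all the particles, and let
\[
\tilde Y^i_t=X_0^i+\int_0^t\big(b_s(\tilde Y^i_s)+\alpha_s^i\big)ds+\int_0^t\big(\sigma_s(\tilde Y^i_s)+\beta_s^i\big)dW_s^i .
\]
Suppose that $\tilde Y_t^i=O(1)$ and $E\int_0^T(|\alpha_s^i|^2+|\beta_s^i|^2)\,ds\le\delta^2$ for every $i$. Then $(\tilde Y^i)_{i\le N}$ can be coupled with independent copies $\bar X^i$ of $X$ so that
\[
\frac1N\sum_{i=1}^NE\|\bar X^i-\tilde Y^i\|\le K\delta .
\]
\end{lem}

\begin{proof}
\emph{Step 1: adding a drift.} Let $\Gamma(x)=A\jp x^{2p}x$. Then
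\[
2(x-z)\cdot(\Gamma(x)-\Gamma(z))\ge A(\jp x^{2p}+\jp z^{2p})|x-z|^2 .
\]
Choose $p$ and $A$ so large that $|b_t(x)|+|\sigma_t(x)|^2\le K\jp x^{2p}$ and the right side dominates
\[
2(x-z)\cdot(b_t(x)-b_t(z))+2|\sigma_t(x)-\sigma_t(z)|^2+|x-z|^2 .
\]
Let $Z^i_0=X^i_0$ and
\[
dZ_t^i=\big(b_t(Z_t^i)+v^i_t\big)dt+\sigma_t(Z_t^i)\,dW_t^i,\qquad v_t^i=\Gamma(\tilde Y^i_t)-\Gamma(Z_t^i).
\]
By Young's inequality, the drift of $\jp{Z^i_t}^{2q}$ is at most $K_q\jp{\tilde Y_t^i}^{2q+2p}$. So $Z^i$ does not explode, and $Z^i_t=O(1)$.

The drift of $|\tilde Y^i-Z^i|^2$ is at most $|\alpha^i|^2+2|\beta^i|^2$. Hence $E|\tilde Y^i_\varsigma-Z^i_\varsigma|^2\le2\delta^2$ for every stopping time $\varsigma\le T$, and $P(\|\tilde Y^i-Z^i\|\ge\lambda)\le2\delta^2/\lambda^2$. With $k$ from Lemma~\ref{lem:path}, it follows that
\begin{equation}\label{eq:nudge}
E\|\tilde Y^i-Z^i\|+E\int_0^T\jp{Z^i_t}^k|v_t^i|\,dt\le K\delta .
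\end{equation}

\emph{Step 2: removing it.} Let $F$ be a bounded functional of $N$ continuous paths that is $1$-Lipschitz in each path. Extend it to c\`adl\`ag paths by $\inf_{\omega'}\big(F(\omega')+\sum_i\|\omega^i-\omega'^{i}\|\big)$, truncated at $\sup F$, where $\omega'$ runs through a countable dense set. Let $X^i$ solve the equation for $Z^i$ with $v^i=0$. These are independent copies of $X$. We claim that
\begin{equation}\label{eq:remove}
\big|EF(Z^1,\dots,Z^N)-EF(X^1,\dots,X^N)\big|\le K\sum_iE\int_0^T\jp{Z_t^i}^k|v_t^i|\,dt .
\end{equation}
It suffices to prove this when all the $v^i$ are switched off as soon as some $|Z^i|$ or $|\tilde Y^i|$ is at least $R$, and then to let $R\to\infty$. The $v^i$ are then bounded.

Let $s_j=jT/M$. Consider the system that follows the equations without the drifts $v^i$, and in which particle $i$ jumps by $\Delta^i_j=\int_{s_{j-1}}^{s_j}v_t^i\,dt$ at time $s_j$. Suppress the jumps at $s_j$ if some particle is then outside $B_{R+1}(0)$. Let $Z^{(j)}$ be this system with only the jumps at $s_1,\dots,s_j$, so that $Z^{(0)}=(X^i)_i$.

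The systems $Z^{(j-1)}$ and $Z^{(j)}$ agree before $s_j$. Given $\mathcal F_{s_j}$, each continues as $N$ independent solutions of the frozen equation. Moving the starting points one at a time and applying Lemma~\ref{lem:path}, we obtain
\[
|EF(Z^{(j)})-EF(Z^{(j-1)})|\le K\sum_iE\Big[\Big(\min\big(\jp{Z^{(M),i}_{s_j-}},R+2\big)+|\Delta^i_j|\Big)^k|\Delta_j^i|\Big].
\]
The coefficients are locally Lipschitz and the $v^i$ are bounded, so $Z^{(M)}\to(Z^i)_i$ uniformly in probability as $M\to\infty$. Summing over $j$ and using dominated convergence proves \eqref{eq:remove}.

By \eqref{eq:nudge} and \eqref{eq:remove}, the expectations of $F$ under the laws of $(\tilde Y^i)_i$ and $(X^i)_i$ differ by at most $KN\delta$. The Kantorovich--Rubinstein theorem gives the coupling.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:wp}}
Existence is Lemma~\ref{lem:exist}. Let $\mu'_t$ be the marginals of another solution, possibly on another probability space. By It\^o's formula and Lemma~\ref{lem:kol},
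\[
(\mu'_t-\mu_t)(g)=\int_0^t\mu'_s\big((\cL_{\mu_s'}-\cL_{\mu_s})u(s,\cdot)\big)ds .
\]
For large $k$, Lemmas \ref{lem:kol} and \ref{lem:taylor} give $\|\mu_t'-\mu_t\|_{(k)}\le K\int_0^t\|\mu'_s-\mu_s\|_{(k)}ds$. Hence $\mu'=\mu$, and both processes solve the same SDE with locally Lipschitz coefficients. \qed

\subsection*{Proof of Theorem \ref{thm:weak}}
The second estimate follows from Lemmas \ref{lem:taylor} and \ref{lem:emp}. For the first, take $k$ large and put
\[
a_j=\sup\big\{|E\nu_{t_j}(g)-\mu_{t_j}(g)|\ :\ g\in\Cp,\ |g|_{r+3,k}\le1\big\}.
\]
For such $g$, Lemma~\ref{lem:kol} bounds $r+2$ space derivatives of $u$. Omitting the time $t_j$, write
\[
\nu\big((\cL_\nu-\cL_\mu)u\big)=(\nu-\mu)\big((\cL_\nu-\cL_\mu)u\big)+\mu\big((\cL_\nu-\cL_\mu)u\big).
\]
The first term is $O(\varepsilon^2)$. This follows from \eqref{eq:dual}, from Lemma~\ref{lem:taylor} applied to the space derivatives of the coefficients, and from Lemma~\ref{lem:emp} with a sufficiently large weight. By the second part of Lemma~\ref{lem:taylor}, the second term equals $(\nu-\mu)(\tilde g)+O(\varepsilon^2)$, where
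\[
\tilde g(y)=\int\Big(\cD b(x,\mu,y)\cdot\nabla u(x)+\tfrac12\cD(\sigma\sigma^*)(x,\mu,y):\nabla^2u(x)\Big)\mu(dx).
\]
The function $\tilde g$ is deterministic, and its growth in $y$ is governed by the coefficients alone. So $|\tilde g|_{r+3,k}\le K$ if $k$ was chosen large enough. Taking expectations in \eqref{eq:exp} gives
\[
a_J\le K(h+\varepsilon^2)+Kh\sum_{j<J}a_j ,
\]
and hence $a_n\le K(N^{-1}+n^{-1})$. Finally, Lemmas \ref{lem:taylor} and \ref{lem:emp} give
\[
\Phi(\nu_T)-\Phi(\mu_T)=(\nu_T-\mu_T)\big(\cD\Phi(\mu_T,\cdot)\big)+O(\varepsilon^2),
\]
and we take expectations. \qed

\subsection*{Proof of Theorem \ref{thm:path}}
Write $\kappa=\kappa(t)$ and $G_t^i=\sigma(Y^i_\kappa,\nu_\kappa)(W^i_t-W^i_\kappa)$, so that $Y_t^i-Y^i_\kappa=G^i_t+O(h)$. Put
\[
A^i_t=\int_0^t\partial_xb_{\kappa(s)}(Y^i_{\kappa(s)})\,G^i_s\,ds .
\]
On the grid, $A^i$ is a martingale, and its oscillation over each step is $O(h^{3/2})$. Hence $\|A^i\|=O(h)$. Let $\tilde Y^i$ be $Y^i+A^i$ with all displacements caused by $\Pi_n$ subtracted. It is continuous and starts from $X^i_0$. By Lemma~\ref{lem:mom}(c), $\|\tilde Y^i-Y^i\|=O(h)$.

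For $f=b$ or $f=\sigma^{(l)}$, Taylor's formula and Remark~\ref{rem:time} give
\[
f(\tilde Y_t^i,\mu_t)=f(Y^i_\kappa,\mu_\kappa)+\partial_xf(Y^i_\kappa,\mu_\kappa)\,G_t^i+O(h).
\]
By Lemmas \ref{lem:taylor} and \ref{lem:emp}, replacing $\mu_\kappa$ by $\nu_\kappa$ in either term on the right costs $O(\varepsilon)$. The drift of $\tilde Y^i$ and the $l$-th column of its diffusion coefficient are
\[
b(Y^i_\kappa,\nu_\kappa)+\partial_xb(Y^i_\kappa,\mu_\kappa)G^i_t\quad\text{and}\quad\sigma^{(l)}(Y^i_\kappa,\nu_\kappa)+\vartheta\,\partial_x\sigma^{(l)}(Y^i_\kappa,\nu_\kappa)G^i_t .
\]
So Lemma~\ref{lem:shadow} applies with $\delta=K\varepsilon$ if $\vartheta=1$, and with $\delta=K(\varepsilon+h^{1/2})$ if $\vartheta=0$. Both marginals of the coupling are exchangeable, so averaging it over permutations makes the error the same for every $i$. Finally, sample $(\bar X^i)_i$ from its conditional law given $(\tilde Y^i)_i$. \qed

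\subsection*{Proof of Corollary \ref{cor:chaos}}
For fixed $N$, system \eqref{eq:part} has locally Lipschitz coefficients and does not explode. So the Euler scheme converges to it uniformly in probability as $n\to\infty$. The bounds of Theorem~\ref{thm:weak} pass to the limit by Lemma~\ref{lem:mom}. The bound of Theorem~\ref{thm:path} passes to the limit in its dual form, tested on bounded Lipschitz functionals. \qed

\section{Counterexamples}

\subsection*{Proof of Theorem \ref{thm:neg}(a)}
Let $X=(y,z)\in\R\times\R^3$ start from zero, and let $g(y)=1+y^2$. Let $W^0$ be a scalar Brownian motion and $A^j,B^j,C$ three-dimensional ones, all independent. Consider
\[
dy_t=dW_t^0,\qquad dz_t=\sum_{j=1}^3\Big(\cos\big(g(y_t)z_t^{(j)}\big)dA_t^j+\sin\big(g(y_t)z_t^{(j)}\big)dB_t^j\Big)+E[y_t]\,dC_t .
\]
Here $\sigma\sigma^*\ge I$, and Assumptions \ref{as:init} to \ref{as:hor} hold with $H=\jp\cdot^2$. For the solution, $E[y_t]=0$.

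\emph{Separation.} In both parts we compare $z$ with a process $z'$ that, after a time $s_0\le1/3$, has the same $y$ and the same noise, and possibly another coefficient in front of $dC$. After $s_0$, the difference $\Delta=z-z'$ is a martingale with covariation matrix $a_tI\,dt$, where
\[
a_t\ge4\sum_j\sin^2\big(g(y_t)\Delta_t^{(j)}/2\big).
\]
We claim that, for small $\delta$,
\begin{equation}\label{eq:sep}
P(|\Delta_{s_0}|\ge\delta)\ge\tfrac12\quad\Longrightarrow\quad E|\Delta_1|\ge e^{-K\sqrt{\ln(1/\delta)}} .
\end{equation}
Let $R^4=60\ln(2/\delta)$ and $\ell=1/(5R^2)$. The event
\[
\mathcal E=\big\{|\Delta_{s_0}|\ge\delta,\ |y_{s_0}|\le1,\ R\le y_t\le2R\text{ on }[\tfrac23,1]\big\}
\]
has probability at least $e^{-KR^2}$. Condition on the past at time $s_0$ and on the whole path of $y$, and work on $\mathcal E$. Let $\varsigma$ be the first time from $s_0$ on at which $|\Delta|\ge\ell$.

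The drift of $|\Delta_t|^{-1/2}$ is $-\frac18a_t|\Delta_t|^{-5/2}$. For $2/3\le t<\varsigma$ we have $a_t\ge4\pi^{-2}R^4|\Delta_t|^2$. Hence
\[
\exp\big(R^4(t-\tfrac23)^+/20\big)\,|\Delta_t|^{-1/2}
\]
is a supermartingale up to $\varsigma$. So the conditional probability that $\varsigma>1$ is at most $e^{-R^4/60}(\ell/\delta)^{1/2}\le1/2$. Since $|\Delta|$ is a submartingale, $E|\Delta_1|\ge\ell P(\mathcal E)/2$. This proves \eqref{eq:sep}.

\emph{Particle error.} Take $z=z^1$, $z'=z^{1,N}$ and $s_0=1/3$. The particle system replaces $E[y_t]$ by the average $\bar y_t$, and $\sqrt N\bar y$ is a Brownian motion. So $\Delta$ is a three-dimensional Brownian motion $\beta$ run with a clock that is at least $\int_0^t\bar y_s^2ds$. With probability tending to one, this clock exceeds $N^{-3/2}$ at time $1/3$. By scaling and transience, $\inf_{t\ge N^{-3/2}}|\beta_t|\ge1/N$ with probability tending to one. Apply \eqref{eq:sep} with $\delta=1/N$.

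\emph{Time discretisation.} On $[0,h]$, let $W'$ be a conditionally independent copy of $W$ given its increments and double integrals over $[0,h]$. After time $h$, let $W'$ have the same increments as $W$. Let $(y',z')$ be the solution driven by $W'$. Then $y'=y$ from time $h$ on. Both noises produce the same $\hat X$, so $2E|X_1-\hat X|\ge E|\Delta_1|$.

The Stratonovich drift of the equation vanishes. In the Stratonovich--Taylor expansions of $z_h$ and $z'_h$, the terms of order at most two coincide. Therefore
\[
h^{-3/2}\Delta_h=\sum_I(\lambda_I-\lambda'_I)\,\sigma_{[I]}(0)+O(h^{1/2}).
\]
Here $I$ runs through a basis of Lie brackets of length three, and $\sigma_{[I]}$ is the $z$-component of the corresponding bracket of the columns of $\sigma$. The variables $\lambda_I$ and $\lambda'_I$ are the third-level coordinates of the log-signatures of the two paths, rescaled to $[0,1]$. Their joint law does not depend on $h$.

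The Brownian log-signature truncated at level three has a Lebesgue density \cite{Bau}. So the sum is almost surely non-zero, provided that one $\sigma_{[I]}(0)$ is non-zero. For $U=\cos(gz^{(1)})\partial_{z^{(1)}}$ and $V=\sin(gz^{(1)})\partial_{z^{(1)}}$ we have $[[U,V],V]=g^2U$, which does not vanish at the origin. Hence $P(|\Delta_h|\ge h^2)\to1$. Apply \eqref{eq:sep} with $s_0=h$ and $\delta=h^2$. \qed

\subsection*{Proof of Theorem \ref{thm:neg}(b)}
The example is in the spirit of \cite{Sch}. Let $y$ be a standard normal variable, constant in time, and consider
\[
\dot z_t=y^4\tanh z_t+m(t),\qquad m(t)=Ez_t,\qquad z_0=0 .
\]
Assumptions \ref{as:init} to \ref{as:lyap} hold with $H=2(1+y^8+z^2)$, and $z=0$ is a solution.

By Lemma~\ref{lem:exist} there is also a solution starting from any constant $z_0\in(0,1)$. For it, $z$ and $m$ are increasing. Suppose that $m(s)\ge e^{-\lambda}$, where $\lambda\ge\lambda_0$ and $\lambda_0\ge25$ is a large constant. Put $\theta=\lambda^{-1/2}$. Then $z_{s+\theta}\ge\theta e^{-\lambda}\ge e^{-2\lambda}$. Since $\tanh z\ge z/2$ on $[0,1]$, we get $z_{s+2\theta}\ge1$ whenever $y^4\ge4\lambda^{3/2}$. Thus
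\[
m(s+2\theta)\ge P(y^2\ge2\lambda^{3/4})\ge e^{-\lambda/2}.
\]
Start from $z_0=\exp(-2^j\lambda_0)$ and repeat this $j$ times. The total time is at most $5\lambda_0^{-1/2}\le1$, so $m(1)\ge e^{-\lambda_0}$ for every $j$. The functions $m$ are uniformly Lipschitz, so a subsequence converges as $j\to\infty$. The corresponding $z$ converge for each value of $y$. By dominated convergence, the limit is a solution with $z_0=0$ and $m(1)>0$. \qed

\begin{thebibliography}{99}
\bibitem{BT} V. Bally and D. Talay, The law of the Euler scheme for stochastic differential equations I, \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{BRRS} J. Bao, C. Reisinger, P. Ren and W. Stockinger, First-order convergence of Milstein schemes for McKean--Vlasov equations and interacting particle systems, \emph{Proc. R. Soc. A} 477 (2021).
\bibitem{Bau} F. Baudoin, \emph{An Introduction to the Geometry of Stochastic Flows}, Imperial College Press, 2004.
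\bibitem{BJ} O. Bencheikh and B. Jourdain, Bias behaviour and antithetic sampling in mean-field particle approximations of SDEs nonlinear in the sense of McKean, \emph{ESAIM Proc. Surveys} 65 (2019).
\bibitem{BIK} W.-J. Beyn, E. Isaak and R. Kruse, Stochastic C-stability and B-consistency of explicit and implicit Milstein-type schemes, \emph{J. Sci. Comput.} 70 (2017).
\bibitem{BCC} F. Bolley, J. A. Ca\~nizo and J. A. Carrillo, Stochastic mean-field limit: non-Lipschitz forces and swarming, \emph{Math. Models Methods Appl. Sci.} 21 (2011).
\bibitem{CST} J.-F. Chassagneux, \L. Szpruch and A. Tse, Weak quantitative propagation of chaos via differential calculus on the space of measures, \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{DES} G. dos Reis, S. Engelhardt and G. Smith, Simulation of McKean--Vlasov SDEs with super-linear growth, \emph{IMA J. Numer. Anal.} 42 (2022).
\bibitem{FG} W. Fang and M. B. Giles, Multilevel Monte Carlo method for ergodic SDEs without contractivity, \emph{J. Math. Anal. Appl.} 476 (2019).
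\bibitem{FM} B. Fernandez and S. M\'el\'eard, A Hilbertian approach for fluctuations on the McKean--Vlasov model, \emph{Stochastic Process. Appl.} 71 (1997).
\bibitem{Hai} M. Hairer, On Malliavin's proof of H\"ormander's theorem, \emph{Bull. Sci. Math.} 135 (2011).
\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen, Loss of regularity for Kolmogorov equations, \emph{Ann. Probab.} 43 (2015).
\bibitem{HM} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006).
\bibitem{HSS} W. Hammersley, D. \v{S}i\v{s}ka and \L. Szpruch, McKean--Vlasov SDEs under measure dependent Lyapunov conditions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).
\bibitem{HHL} W. Hong, S. Hu and W. Liu, McKean--Vlasov SDE and SPDE with locally monotone coefficients, \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{HLY} W. Hong, W. Liu and L. Yang, Mean-field stochastic PDEs: well-posedness and quantitative dimension-free propagation of chaos, arXiv:2607.17195.
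\bibitem{HJ} M. Hutzenthaler and A. Jentzen, On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients, \emph{Ann. Probab.} 48 (2020).
\bibitem{JMY} A. Jentzen, T. M\"uller-Gronbach and L. Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation, \emph{Commun. Math. Sci.} 14 (2016).
\bibitem{KS} A. Kulik and M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, \emph{Ann. Probab.} 48 (2020).
\bibitem{KN} C. Kumar and Neelima, On explicit Milstein-type scheme for McKean--Vlasov stochastic differential equations with super-linear drift coefficient, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{KNRS} C. Kumar, Neelima, C. Reisinger and W. Stockinger, Well-posedness and tamed schemes for McKean--Vlasov equations with common noise, \emph{Ann. Appl. Probab.} 32 (2022).
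\bibitem{KuS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus II, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985).
\bibitem{LGGY} Z. Liu, Q. Guo, S. Gao and C. Yuan, McKean--Vlasov stochastic differential equations with super-linear measure arguments: well-posedness and propagation of chaos, arXiv:2602.06701.
\bibitem{MY} T. M\"uller-Gronbach and L. Yaroslavtseva, A note on strong approximation of SDEs with smooth coefficients that have at most linearly growing derivatives, \emph{J. Math. Anal. Appl.} 467 (2018).
\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{Sch} M. Scheutzow, Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations, \emph{J. Austral. Math. Soc. Ser. A} 43 (1987).
\bibitem{SNKD} S. Soni, Neelima, C. Kumar and G. dos Reis, Tamed Euler approximation for fully superlinear growth McKean--Vlasov SDE and their particle systems: sharp rates for strong propagation of chaos, convergence and ergodicity, arXiv:2510.16427.
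\bibitem{TT} D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, \emph{Stochastic Anal. Appl.} 8 (1990).
\end{thebibliography}

\end{document}
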